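# A closed formula for the catenoids of Sol₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desmonts obtained a one-parameter family of properly embedded minimal annuli in $\mathrm{Sol}_3$ from a Weierstrass-type representation. We describe these annuli by an elementary product formula, close to that of the Euclidean catenoid, in which a quartic oval takes the place of the circle. This gives a short direct proof of his theorem, with no representation formula and no period computation.

## 1. Introduction

The purpose of this note is to give a short proof of the existence of catenoids in the Thurston geometry $\mathrm{Sol}_3$. The isotropy groups of this space are finite, so such surfaces cannot be obtained by rotating a curve.

Inoguchi and Lee gave a Weierstrass-type representation for minimal surfaces in $\mathrm{Sol}_3$ (see [6]). Simple minimal graphs are listed by Daniel and Mira (see [2]), and periodic examples are due to Menezes (see [7]). The catenoids were discovered by Desmonts (see [4]), who followed the method used by Daniel and Hauswirth in the Heisenberg group (see [1]). Recently Del Prete, Manzano and Santiago recovered, through anti-de Sitter geometry, the entire graph which is a limit of these catenoids (see [3]).

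For the annuli themselves, the only earlier proof we know is that of [4]. There a Gauss map is prescribed and shown to be harmonic for a singular metric. The representation formulas of [6] are then integrated, two period integrals are shown to vanish, and the resulting expressions are differentiated to study the horizontal sections.

Our starting point is that the final expressions of [4] factorize. For $\alpha\in\,]-1,1[\,\setminus\{0\}$, write
$$\alpha=\tanh\delta,\qquad C=\cosh\delta,\qquad S=\sinh\delta\neq0,$$
and consider the plane curve
$$\Gamma=\{(\xi,\eta)\in\mathbb R^2 : \xi^2+\eta^2+\xi^2\eta^2=S^2\}=\{(1+\xi^2)(1+\eta^2)=C^2\}.$$
We define $\mathcal C_\alpha$ to be the image of the map $x:\mathbb R\times\Gamma\to\mathrm{Sol}_3$ given by
$$
x_1=e^{-x_3}\,\xi\cosh(Cu),\qquad x_2=e^{x_3}\,\eta\cosh(Cu-\delta),\qquad x_3=Su+\tfrac12\ln(1+\xi^2).\tag{1}
$$
This map is defined on a cylinder from the outset, so there is no period to close, and its symmetries are visible. Its minimality comes down to the addition formulas for $\cosh$ and $\sinh$. For embeddedness we keep the idea, used in [4], of following the tangent direction along the horizontal sections.

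Section 2 fixes the notation and Section 3 recalls the minimal surface equations. Section 4 proves the theorem below without using any result of [4]. In Section 5 we check that there is no other symmetry fixing the origin, that different values of $|\alpha|$ give non-congruent annuli, and that these annuli are exactly those of [4].

**Theorem** (Desmonts). *For every $\alpha\in\,]-1,1[\,\setminus\{0\}$, the set $\mathcal C_\alpha$ is a properly embedded minimal annulus in $\mathrm{Sol}_3$. Moreover:*

1. *every plane $\{x_3=\lambda\}$ cuts $\mathcal C_\alpha$ along a non-empty closed embedded convex curve;*
2. *$\mathcal C_\alpha$ has the conformal type of $\mathbb C\setminus\{0\}$;*
3. *$\mathcal C_\alpha$ is invariant under the rotation of angle $\pi$ about the $x_3$-axis and under the reflections in the planes $\{x_1=0\}$ and $\{x_2=0\}$.*

## 2. The Lie group Sol₃

**Definition.** We denote by $\mathrm{Sol}_3$ the space $\mathbb R^3$ with the product
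$$(x_1,x_2,x_3)*(y_1,y_2,y_3)=(x_1+e^{-x_3}y_1,\;x_2+e^{x_3}y_2,\;x_3+y_3)$$
and the left-invariant metric
$$ds^2=e^{2x_3}dx_1^2+e^{-2x_3}dx_2^2+dx_3^2 .$$

The fields $E_1=e^{-x_3}\partial_1$, $E_2=e^{x_3}\partial_2$, $E_3=\partial_3$ are orthonormal. Components in this frame are written in square brackets:
$$a_1\partial_1+a_2\partial_2+a_3\partial_3=[\,e^{x_3}a_1,\;e^{-x_3}a_2,\;a_3\,].$$
Each horizontal plane $\{x_3=\lambda\}$ is flat. It has Euclidean coordinates $(e^{\lambda}x_1,e^{-\lambda}x_2)$, whose coordinate fields are $E_1$ and $E_2$.

The eight maps
$$(x_1,x_2,x_3)\mapsto(\pm x_1,\pm x_2,x_3),\qquad (x_1,x_2,x_3)\mapsto(\pm x_2,\pm x_1,-x_3)\tag{2}$$
clearly preserve the metric. They are the only isometries fixing the origin (see [2]), a fact we need only in Section 5.

## 3. The minimal surface equations

In this section and the next, $\nabla$, $\operatorname{div}$ and $\Delta$ are the Euclidean operators in the variables $(u,v)$.

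**Proposition 1.** *A conformal immersion $(u,v)\mapsto x(u,v)\in\mathrm{Sol}_3$ is minimal if and only if*
$$
\operatorname{div}(e^{2x_3}\nabla x_1)=0,\qquad \operatorname{div}(e^{-2x_3}\nabla x_2)=0,\qquad \Delta x_3=e^{2x_3}|\nabla x_1|^2-e^{-2x_3}|\nabla x_2|^2.\tag{3}
$$

*Proof.* It is classical that a conformal immersion of a surface into a Riemannian manifold is minimal if and only if it is a harmonic map (see [5]). The system (3) is the Euler–Lagrange system of the energy
$$\frac12\iint\left(e^{2x_3}|\nabla x_1|^2+e^{-2x_3}|\nabla x_2|^2+|\nabla x_3|^2\right)du\,dv.\qquad\square$$

## 4. Construction of the catenoids

We first choose a parameter on $\Gamma$.

**Proposition 2.** *The set $\Gamma$ is a smooth Jordan curve around the origin. There are $T>0$ and a diffeomorphism $v\mapsto(\xi(v),\eta(v))$ from $\mathbb R/T\mathbb Z$ onto $\Gamma$ such that*
$$\xi'=-\eta(1+\xi^2),\qquad \eta'=\xi(1+\eta^2),\qquad (\xi,\eta)(0)=(0,-S).\tag{4}$$

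*Proof.* Along each open ray from the origin, $\xi^2+\eta^2+\xi^2\eta^2$ increases from $0$ to $+\infty$ with positive derivative. So $\Gamma$ is a smooth radial graph over the unit circle. The vector field in (4) is half the gradient of this function, turned by a right angle. It is therefore tangent to $\Gamma$ and has no zero on it, so $\Gamma$ is a periodic orbit. $\square$

From now on we regard (1) as a map of $(u,v)\in\mathbb R\times\mathbb R/T\mathbb Z$. We set
$$c_1=\cosh(Cu),\quad s_1=\sinh(Cu),\quad c_2=\cosh(Cu-\delta),\quad s_2=\sinh(Cu-\delta),$$
so that $x_1=e^{-x_3}\xi c_1$ and $x_2=e^{x_3}\eta c_2$. The addition formulas read
$$
\begin{gathered}
s_2=Cs_1-Sc_1,\qquad c_2=Cc_1-Ss_1,\qquad s_1=Cs_2+Sc_2,\qquad c_1=Cc_2+Ss_2,\\
s_1c_2-c_1s_2=S.
\end{gathered}\tag{5}
$$

**Theorem 1.** *The map $x$ is a conformal minimal immersion.*

*Proof.* We have $(x_3)_u=S$ and, by (4), $(x_3)_v=-\xi\eta$. Hence (4) and (5) give six differentiation rules:
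$$
\begin{aligned}
(e^{-x_3}c_1)_u&=e^{-x_3}s_2, &\quad (e^{-x_3}s_1)_u&=e^{-x_3}c_2, &\quad (e^{-x_3}\xi)_v&=-e^{-x_3}\eta,\\
(e^{x_3}c_2)_u&=e^{x_3}s_1, & (e^{x_3}s_2)_u&=e^{x_3}c_1, & (e^{x_3}\eta)_v&=e^{x_3}\xi .
\end{aligned}\tag{6}
$$
In particular,
$$x_u=[\,\xi s_2,\;\eta s_1,\;S\,],\qquad x_v=[\,-\eta c_1,\;\xi c_2,\;-\xi\eta\,].\tag{7}$$
It follows that
$$
\langle x_u,x_v\rangle=\xi\eta\,(s_1c_2-c_1s_2-S)=0,\qquad
\|x_u\|^2-\|x_v\|^2=S^2-\xi^2-\eta^2-\xi^2\eta^2=0 .
$$
Since $\|x_u\|^2\ge S^2>0$, the map $x$ is a conformal immersion.

It remains to check (3). By (7) and (6),
$$
\begin{aligned}
\operatorname{div}(e^{2x_3}\nabla x_1)&=\xi\,(e^{x_3}s_2)_u-c_1(e^{x_3}\eta)_v=e^{x_3}(\xi c_1-c_1\xi)=0,\\
\operatorname{div}(e^{-2x_3}\nabla x_2)&=\eta\,(e^{-x_3}s_1)_u+c_2(e^{-x_3}\xi)_v=e^{-x_3}(\eta c_2-c_2\eta)=0 .
\end{aligned}
$$
Finally $\Delta x_3=-(\xi\eta)'=\eta^2-\xi^2$ by (4), while (7) gives
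$$e^{2x_3}|\nabla x_1|^2-e^{-2x_3}|\nabla x_2|^2=\xi^2s_2^2+\eta^2c_1^2-\eta^2s_1^2-\xi^2c_2^2=\eta^2-\xi^2.\qquad\square$$

We turn to the horizontal sections. Put $P=\sqrt{1+\xi^2}$ and $Q=\sqrt{1+\eta^2}$, so that $PQ=C$. The equation $x_3=\lambda$ is equivalent to $u=(\lambda-\ln P)/S$. Thus $\mathcal C_\alpha\cap\{x_3=\lambda\}$ is the image of the closed curve
$$k_\lambda(v)=x\Big(\frac{\lambda-\ln P(v)}{S},\,v\Big),\qquad v\in\mathbb R/T\mathbb Z .$$

**Proposition 3.** *For every $\lambda\in\mathbb R$, the curve $k_\lambda$ is regular, injective and convex.*

*Proof.* The velocity $k_\lambda'=x_v+(\xi\eta/S)\,x_u$ never vanishes, because $x$ is an immersion. By (7),
$$Sk_\lambda'=[\,-\eta\,(Sc_1-\xi^2s_2),\;\xi\,(Sc_2+\eta^2s_1),\;0\,].$$
By (5), the two parentheses have a common factor:
$$
\begin{aligned}
Sc_1-\xi^2s_2&=Cs_1-P^2s_2=P\,(Qs_1-Ps_2),\\
Sc_2+\eta^2s_1&=Q^2s_1-Cs_2=Q\,(Qs_1-Ps_2).
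\end{aligned}
$$
So, in the Euclidean coordinates of the plane $\{x_3=\lambda\}$, the velocity is a non-zero multiple of $(-\eta P,\xi Q)$. Hence
$$n=\Big(\frac{\xi}{P},\frac{\eta}{Q}\Big)$$
is a non-zero normal vector to $k_\lambda$. By (4),
$$n'=\Big(\frac{\xi'}{P^3},\frac{\eta'}{Q^3}\Big)=\Big(-\frac{\eta}{P},\frac{\xi}{Q}\Big),\qquad \det(n,n')=\frac{\xi^2+\eta^2}{C}>0,$$
so the argument of $n$ is strictly increasing. Moreover $n$ always makes an acute angle with $(\xi,\eta)$, so it winds exactly once around the origin, as $\Gamma$ does. Therefore $n/|n|$ is a bijection from $\mathbb R/T\mathbb Z$ onto the unit circle.

Consequently, for every non-zero linear form $\ell$ on the plane, $\ell\circ k_\lambda$ has exactly two critical points. These must be its maximum and its minimum. So $k_\lambda$ lies on one side of each of its tangent lines, that is, it is convex.

By Rolle's theorem, $\ell\circ k_\lambda$ takes no value three times on the circle $\mathbb R/T\mathbb Z$. So no line contains $k_\lambda(v)$ for three distinct values of $v$. If we had $k_\lambda(v_1)=k_\lambda(v_2)$ with $v_1\ne v_2$, a line through this point and $k_\lambda(v_3)$, for any third value $v_3$, would contradict this. $\square$

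**Corollary 1.** *The map $x$ is a proper embedding, and $\mathcal C_\alpha$ is an annulus conformally equivalent to $\mathbb C\setminus\{0\}$.*

*Proof.* Two points with the same image have the same height $\lambda$, so they coincide by Proposition 3. Since $|x_3-Su|=\ln P\le\ln C$, the function $x_3$ is proper on the cylinder, and hence so is $x$. A proper injective immersion is an embedding. Finally $x$ is conformal, and $(u,v)\mapsto e^{2\pi(u+iv)/T}$ is a conformal diffeomorphism from the cylinder onto $\mathbb C\setminus\{0\}$. $\square$

The curve $\Gamma$ is invariant under $\xi\mapsto-\xi$ and under $\eta\mapsto-\eta$. In (1), the first substitution changes only the sign of $x_1$, and the second only the sign of $x_2$. So $\mathcal C_\alpha$ is invariant under the reflections in $\{x_1=0\}$ and $\{x_2=0\}$, and under their product, which is the rotation of angle $\pi$ about the $x_3$-axis.

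This completes the proof of the theorem stated in the introduction.

## 5. Further properties of the catenoids

### 5.1. Symmetries and congruence

**Proposition 4.** *The three symmetries above are the only non-trivial isometries of $\mathrm{Sol}_3$ that fix the origin and preserve $\mathcal C_\alpha$. Two annuli $\mathcal C_\alpha$ and $\mathcal C_\beta$ are congruent if and only if $|\alpha|=|\beta|$.*

*Proof.* By the expression of $n$, the coordinate $x_1$ is extremal on $k_\lambda$ at $(\xi,\eta)=(\pm S,0)$, and $x_2$ is extremal at $(0,\pm S)$. By (1), the widths of $k_\lambda$ in the directions $E_1$ and $E_2$ are therefore
$$w_1(\lambda)=2|S|\cosh\frac{\lambda-\ln C}{\alpha},\qquad w_2(\lambda)=2|S|\cosh\frac{\lambda-\alpha\delta}{\alpha}.$$
Since
$$0<\ln C=\int_0^{|\delta|}\tanh t\,dt<\alpha\delta,$$
we have $w_1(0)<w_2(0)$. The last four maps in (2) preserve the plane $\{x_3=0\}$ and exchange the two directions, so they do not preserve $\mathcal C_\alpha$.

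Every isometry is the product of a left translation and one of the maps (2). It thus permutes the horizontal planes, and preserves or exchanges the directions $E_1$ and $E_2$. Hence $\min w_1=\min w_2=2|S|$ is a congruence invariant, and it determines $|\alpha|$. Conversely, (1) is unchanged under $(\delta,u)\mapsto(-\delta,-u)$, so $\mathcal C_{-\alpha}=\mathcal C_\alpha$. $\square$

**Remark.** Formula (1) also reveals a symmetry that moves the origin. Let $h=\alpha\delta+\ln C$. The substitution $(u,\xi,\eta)\mapsto(\delta/C-u,\eta,\xi)$ shows that $\mathcal C_\alpha$ is invariant under the isometry
$$(x_1,x_2,x_3)\mapsto(e^{-h}x_2,\;e^{h}x_1,\;h-x_3),$$
which exchanges its two ends.

### 5.2. Comparison with the original parametrization

In [4], the catenoid of parameter $\alpha$ is the image of the conformal minimal immersion $y:\mathbb R^2\to\mathrm{Sol}_3$ given by
$$
\begin{aligned}
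y_1&=e^{-y_3}\Big(\frac{e^{u+\gamma}(F'\cos\rho-\alpha\sin\rho)}{2(1-\alpha)}-\frac{e^{-u-\gamma}(F'\cos\rho+\alpha\sin\rho)}{2(1+\alpha)}\Big),\\
y_2&=-e^{y_3}\Big(\frac{e^{u+\gamma}(\alpha\cos\rho+F'\sin\rho)}{2(1+\alpha)}+\frac{e^{-u-\gamma}(\alpha\cos\rho-F'\sin\rho)}{2(1-\alpha)}\Big),\\
y_3&=\alpha u+F .
\end{aligned}
$$
Here $\rho,\gamma,F$ are the functions of $v$ that vanish at $0$ and satisfy
$$\rho'=\sqrt{1-\alpha^2\sin^2 2\rho},\qquad \gamma'=-\alpha\sin2\rho,\qquad F'=\frac{\alpha^2\sin 2\rho}{1+\rho'} .$$
The next statement serves only to identify the two families. Its proof is the usual uniqueness argument for the Björling problem (see [8] for Lie groups).

**Proposition 5.** *We have $x(u,v)=y(Cu,-Cv)$ for all $(u,v)\in\mathbb R^2$.*

*Proof.* Up to terms $O(v^2)$, we have $\rho=v$, $\gamma=F=0$ and $F'=\alpha^2v$. Since $\alpha/(1\pm\alpha)=Se^{\mp\delta}$, this gives
$$y(u,v)=\big(-\alpha v\,e^{-\alpha u}\cosh u,\;-Se^{\alpha u}\cosh(u-\delta),\;\alpha u\big)+O(v^2).$$
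On the other hand, (1) and (4) give
$$x(u,v)=\big(Sv\,e^{-Su}c_1,\;-Se^{Su}c_2,\;Su\big)+O(v^2).$$
As $\alpha C=S$, the maps $x(u,v)$ and $y(Cu,-Cv)$ agree to first order along $\{v=0\}$. Both solve (3), which expresses $x_{vv}$ in terms of $x$, $x_u$, $x_v$ and $x_{uu}$. By induction, all their derivatives agree along $\{v=0\}$. Both maps are real analytic, so they are equal. $\square$
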